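\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\rips}{\mathcal{R}^{\mathrm{lev}}}
\newcommand{\ddyn}{d_{\mathtt{dyn}}}
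\newcommand{\dI}{d_{\mathrm{I}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\dU}[1]{d_{\mathrm{U},#1}}
\newcommand{\Off}{\mathrm{Off}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}

\title{Optimal Stability of Spatio-temporal Persistent Homology\\ for Dynamic Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and M\'emoli associate to a dynamic metric space (DMS) a three-parameter persistence module in each homological degree $k$. They prove that the interleaving distance between two such modules is at most twice a Gromov-Hausdorff type distance $\ddyn$ between the DMSs.

We study the best possible form of this theorem, that is, the largest pseudometric on the modules which is bounded by $\ddyn$. For $k\geq 2$ and coefficients of positive characteristic we determine it exactly, with no assumption on the DMSs: it is a weighted interleaving distance, computed over the prime field. In characteristic zero the same formula holds for DMSs that move only during a bounded time interval. The proof converts an algebraic interleaving into a correspondence between finite DMSs.

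This range is sharp. The formula holds for all DMSs if and only if $k\geq 2$ and the characteristic is positive. Passing to the prime field is also necessary: over every non-prime field of positive characteristic it can improve the bound by any factor less than $3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Stability of persistent homology for dynamic metric spaces.}
The persistent homology of Rips filtrations is stable under the Gromov-Hausdorff distance \cite{dghrips,CSO}. Kim and M\'emoli \cite{KM} extended this theorem to \emph{dynamic metric spaces} (DMSs), which model flocks, swarms and other finite systems whose mutual distances change in time. To a DMS $\gamma_X$ they attach a persistence module $\Hrm_k(\gamma_X;\F)$, indexed by a time interval and a scale, and they prove \cite[Theorem 4.1]{KM} that
\begin{equation}\label{eq:KM}
\dI\big(\Hrm_k(\gamma_X;\F),\Hrm_k(\gamma_Y;\F)\big)\leq 2\cdot\ddyn(\gamma_X,\gamma_Y).
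\end{equation}
Here $\dI$ is the interleaving distance and $\ddyn$ is the slack interleaving distance of \cite{KMzigzag}.

\paragraph{Lack of a converse.}
Inequality (\ref{eq:KM}) extracts a lower bound for $\ddyn$ from two modules, but it does not say whether they contain a better one. For sublevel set filtrations of $\R^n$-valued functions, Lesnick \cite{lesnick} proved that over a prime field the interleaving distance is \emph{universal}: no stable pseudometric is larger. His proof builds a cell complex with a cell for each generator and relation, born at a prescribed index.

That construction is not available for DMSs, for three reasons. A DMS has finitely many points, although its modules are usually not finitely presented. Only edges can be prescribed, and an edge is present on a time interval exactly when it is present at some instant of that interval. Finally, the triangle inequality must hold at every instant. We will see that the answer for DMSs does differ from Lesnick's.

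\paragraph{Contributions.}
Let $\rho_k$ be the interleaving distance in which a shift of $\eps$ in time goes with a shift of $2\eps$ in scale, computed over the prime subfield of $\F$. We prove the following (Theorem \ref{thm:main}).
\begin{itemize}
\item[(a)] The distance $\rho_k$ depends only on the modules over $\F$, and $\frac12\dI\leq\rho_k\leq\ddyn$.
\item[(b)] For $k\geq2$ and positive characteristic, $\rho_k$ is universal. No tameness, Lipschitz or boundedness assumption is needed. In characteristic zero, $\rho_k$ is optimal on eventually constant DMSs.
\item[(c)] For $k\leq 1$, and in characteristic zero, $\rho_k$ is not universal on the class of all DMSs.
\item[(d)] For $k\geq1$, over any non-prime field of positive characteristic, $\rho_k$ can exceed the weighted interleaving distance over $\F$ by any factor less than $3$.
\end{itemize}
The weighting in (a) is already present in the proof of (\ref{eq:KM}) in \cite{KM}. The main result is (b), which comes from a converse to the stability theorem (Theorem \ref{thm:converse}). The idea is to describe a module as a \emph{kernel} rather than by generators and relations. This matches the way edges appear in a DMS, and it needs only finitely many pieces. It also uses spheres of dimension $k-1$, which is the source of the threshold $k\geq2$.

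\paragraph{Other related work.}
Kim, M\'emoli and Stefanou \cite{KMS} extend the Gromov-Hausdorff distance and the stability theorem to filtrations over posets with a flow. The universal property proved there concerns a distance between filtrations, not between their homology modules. Belova et al.\ \cite{curvature} apply the construction of \cite{KM} to small subsets of a DMS. For static spaces, M\'emoli and Zhou \cite{MZ} strengthen the stability theorem by retaining chain-level information. These last two works change the invariant, whereas we keep it fixed.

Our algebraic step is a finite, dual form of Lesnick's description of interleavings by presentations \cite{lesnick}; copresentations by downsets go back to Miller \cite{miller}. For Reeb graphs the interleaving distance is known not to be universal \cite{BLM,BBjF}. We borrow from Bauer, Botnan and Fluhr \cite{BBF} the idea of disproving universality by showing that a distance is not intrinsic. Our obstruction in degree one is related to the study of summands of zeroth persistent homology in \cite{BOS}. The example for (d) is in the spirit of the constrained invertibility problems of \cite{BBK}. In Lesnick's setting, which allows arbitrary topological spaces, universality over non-prime fields is listed as open in \cite{BBS}; we do not address that problem.

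\paragraph{Organization.}
Sections \ref{sec:dms} and \ref{sec:interleaving} fix the definitions, and Section \ref{sec:results} states the results. Section \ref{sec:positive} proves stability and its converse. Section \ref{sec:negative} contains the counterexamples, and Section \ref{sec:discussion} lists what remains open. Appendix \ref{sec:descent} treats the change of field.

\section{Dynamic metric spaces (DMSs)}\label{sec:dms}

Throughout, $\F$ is a field and $\F_0$ is its prime subfield, so $\F_0=\F_p$ or $\F_0=\QQ$. The \emph{flag complex} of a graph has the cliques of the graph as simplices. Let $\Int$ be the poset of non-empty compact intervals of $\R$ under inclusion. We write $[s,t]^\eps:=[s-\eps,t+\eps]$ and $[t]^\eps:=[t,t]^\eps$.

It is convenient to work in a class slightly larger than that of DMSs.

\begin{definition}[Dynamic networks and DMSs]
A \emph{dynamic network} $\gamma_X=(X,d_X(\cdot))$ is a non-empty finite set $X$ with symmetric functions $d_X(t):X\times X\to\R_+$, $t\in\R$, that vanish on the diagonal and are lower semicontinuous and locally bounded in $t$. It is a \emph{DMS} \cite{KMzigzag,KM} if $d_X(t)$ is continuous in $t$, is a pseudo-metric for every $t$, and is a metric for some $t$. It is \emph{eventually constant} if, for some $T$, it is constant on $(-\infty,-T]$ and constant on $[T,\infty)$.
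\end{definition}

For $I\in\Int$ put $\bigvee_Id_X(x,x'):=\min_{t\in I}d_X(t)(x,x')$. We identify a \emph{tripod} between $X$ and $Y$ with its image in $X\times Y$, which is a subset projecting onto both factors.

\begin{definition}[The distance $\ddyn$ {\cite{KMzigzag,KM}}]
A tripod $R$ is an \emph{$\eps$-tripod} between $\gamma_X$ and $\gamma_Y$ if, for all $t\in\R$ and $(x,y),(x',y')\in R$,
\[
\bigvee_{[t]^\eps}d_X(x,x')\leq d_Y(t)(y,y')+2\eps
\quad\text{and}\quad
\bigvee_{[t]^\eps}d_Y(y,y')\leq d_X(t)(x,x')+2\eps .
\]
The distance $\ddyn(\gamma_X,\gamma_Y)$ is the infimum of the $\eps\geq0$ for which an $\eps$-tripod exists.
\end{definition}

\begin{definition}[Spatiotemporal persistent homology {\cite{KM}}]
Let $\Pb:=\Int\times\R_+$. For $(I,\delta)\in\Pb$, let $\rips(\gamma_X)_{(I,\delta)}$ be the flag complex on $X$ whose edges are the pairs with $\bigvee_Id_X\leq\delta$. Its $k$-th homology with coefficients in $\F$ is a $\Pb$-indexed persistence module, denoted by $\Hrm_k(\gamma_X;\F)$.
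\end{definition}

\section{Interleaving distance}\label{sec:interleaving}

For $\bp=(I,\delta)\in\Pb$ put $\bp^\eps:=(I^\eps,\delta+2\eps)$. We also use this notation for negative $\eps$ when the result lies in $\Pb$.

\begin{definition}[Weighted interleaving distance]
An \emph{$\eps$-interleaving} between $\Pb$-indexed modules $M$ and $N$ is a pair of natural families $f_\bp:M_\bp\to N_{\bp^\eps}$ and $g_\bp:N_\bp\to M_{\bp^\eps}$ such that $g_{\bp^\eps}f_\bp$ and $f_{\bp^\eps}g_\bp$ are structure maps. It is \emph{full} if all $f_\bp$ and $g_\bp$ are surjective. Let $\dW(M,N)$ be the infimum of the $\eps$ for which an $\eps$-interleaving exists. For dynamic networks, put
\[
\rho_k(\gamma_X,\gamma_Y):=\dW\big(\Hrm_k(\gamma_X;\F_0),\Hrm_k(\gamma_Y;\F_0)\big).
\]
Define $\rho_0^{\mathrm{full}}\geq\rho_0$ in the same way using full interleavings.
\end{definition}

These are extended pseudometrics, because interleavings compose. The distance $\dI$ in (\ref{eq:KM}) uses the shift $(I^\eps,\delta+\eps)$, so $\dI\leq2\,\dW$. Full interleavings were introduced in \cite{KM} to sharpen (\ref{eq:KM}) in degree zero.

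\begin{definition}[Stable and universal pseudometrics]
Fix $k$ and $\F$, and write $\gamma\sim\gamma'$ if $\Hrm_k(\gamma;\F)\cong\Hrm_k(\gamma';\F)$. An extended pseudometric $d$ on DMSs is \emph{stable} if $d\leq\ddyn$ and $d(\gamma,\gamma')=0$ whenever $\gamma\sim\gamma'$. It is \emph{universal} if it is the largest stable one.
\end{definition}

A stable pseudometric is thus a pseudometric on the modules for which the stability theorem holds. By the triangle inequality, the universal one is
\begin{equation}\label{eq:chain}
\dU{k}(\gamma,\gamma'):=\inf\Big\{\sum_{i=1}^n\ddyn(\gamma_i,\gamma_i'):\ \gamma\sim\gamma_1,\ \ \gamma_i'\sim\gamma_{i+1}\ (i<n),\ \ \gamma_n'\sim\gamma'\Big\},
\end{equation}
where the infimum runs over all finite chains of DMSs.

\section{Optimal stability theorems for persistent homology of DMSs}\label{sec:results}

\subsection{The optimal bound}

\begin{theorem}[Optimal stability]\label{thm:main}
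Let $\F$ be any field and let $k\in\Z_+$.
\begin{enumerate}
\item\label{it:stable} The pseudometric $\rho_k$ is stable. For all DMSs $\gamma_X,\gamma_Y$, the modules $M=\Hrm_k(\gamma_X;\F)$ and $N=\Hrm_k(\gamma_Y;\F)$ satisfy
\[
\tfrac12\,\dI(M,N)\leq\dW(M,N)\leq\rho_k(\gamma_X,\gamma_Y)\leq\dU{k}(\gamma_X,\gamma_Y)\leq\ddyn(\gamma_X,\gamma_Y).
\]
\item\label{it:optimal} Let $k\geq2$. If $\F$ has positive characteristic, or if $\gamma_X$ and $\gamma_Y$ are eventually constant, then
\[
\rho_k(\gamma_X,\gamma_Y)=\dU{k}(\gamma_X,\gamma_Y).
\]
\item\label{it:sharp} If $k\leq1$, or if $\F$ has characteristic zero, then $\rho_k<\dU{k}$ for some pair of bounded DMSs. For $k=0$ one can even have $\rho_0^{\mathrm{full}}<\dU{0}$.
\item\label{it:field} Let $k\geq1$, let $\F$ be a non-prime field of positive characteristic, and let $\eta>0$. There are bounded DMSs with $\dW(M,N)\leq1+\eta$ and $\rho_k(\gamma_X,\gamma_Y)\geq3-\eta$.
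\end{enumerate}
\end{theorem}

Items \ref{it:stable} and \ref{it:optimal} are proved in Section \ref{sec:positive}, and items \ref{it:sharp} and \ref{it:field} in Section \ref{sec:negative}. Together they decide universality in every degree and over every field.

\begin{corollary}
The pseudometric $\rho_k$ is universal if and only if $k\geq2$ and $\F$ has positive characteristic. The weighted interleaving distance over $\F$ itself is universal if and only if $k\geq2$ and $\F=\F_p$ for some prime $p$.
\end{corollary}

\subsection{Converse stability}

Item \ref{it:optimal} follows from item \ref{it:stable}, formula (\ref{eq:chain}) and the next theorem. It says that, after an arbitrarily small perturbation, the lower bound $\rho_k$ is nearly attained by a single pair of DMSs with the same modules.

\begin{theorem}[Converse stability]\label{thm:converse}
Let $k\geq2$, and let $\gamma_X,\gamma_Y$ be DMSs with $\rho_k(\gamma_X,\gamma_Y)<\infty$. If $\F$ has characteristic zero, assume that both are eventually constant. Then for every $\eta>0$ there are DMSs $\gamma_X'\sim\gamma_X''$ and $\gamma_Y'\sim\gamma_Y''$ such that
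\[
\ddyn(\gamma_X,\gamma_X')<\eta,\qquad\ddyn(\gamma_Y,\gamma_Y')<\eta,\qquad\ddyn(\gamma_X'',\gamma_Y'')<\rho_k(\gamma_X,\gamma_Y)+\eta .
\]
The four new DMSs are pseudo-ultrametric at every instant. They can be chosen bounded if $\gamma_X$ and $\gamma_Y$ are bounded.
\end{theorem}

\begin{remark}[Lower bounds that are not pseudometrics]
Let $L\leq\ddyn$ be any function of two DMSs that depends only on the isomorphism classes of their $k$-th modules and is lower semicontinuous for $\ddyn$. In the setting of Theorem \ref{thm:converse} we have $L(\gamma_X',\gamma_Y')=L(\gamma_X'',\gamma_Y'')<\rho_k(\gamma_X,\gamma_Y)+\eta$. Letting $\eta\to0$ gives $L(\gamma_X,\gamma_Y)\leq\rho_k(\gamma_X,\gamma_Y)$.
\end{remark}

\begin{remark}[Dynamic point clouds]
A finite pseudo-ultrametric space maps isometrically into a Euclidean space. The rows of the positive square root of its centered Gram matrix give such a map, and they depend continuously on the distances. So the four new DMSs are dynamic point clouds. Hence no better bound is gained by restricting the theory to dynamic point clouds in Euclidean spaces of arbitrary dimension.
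\end{remark}

\section{Details about stability and its converse}\label{sec:positive}

From now on, homology has coefficients in $\F_0$ unless stated otherwise. Since $\Hrm_k(\gamma;\F)=\Hrm_k(\gamma;\F_0)\otimes\F$, Lemma \ref{lem:descent} shows that the relation $\sim$, and hence $\dU{k}$, is the same for $\F$ and for $\F_0$.

\subsection{Proof of Theorem \ref{thm:main} \ref{it:stable}}

We recall the argument of \cite{KM}, which does not use the triangle inequality. Let $R$ be an $\eps$-tripod between dynamic networks. Choose $\phi:X\to Y$ and $\psi:Y\to X$ with $(x,\phi x),(\psi y,y)\in R$. For every $I\in\Int$ we have $\bigvee_{I^\eps}d_Y\leq\bigvee_Id_X+2\eps$ on pairs related by $R$, and symmetrically. So $\phi$ and $\psi$ are simplicial from index $\bp$ to index $\bp^\eps$, and their composites are contiguous to the inclusions. If $(x,y)\in R$, then $y$ is equal or adjacent to $\phi x$ at every index $\bp^\eps$. Thus $\phi$, and likewise $\psi$, is surjective on $\Hrm_0$. Therefore
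\begin{equation}\label{eq:stability}
\rho_k\leq\ddyn\quad\text{and}\quad\rho_0^{\mathrm{full}}\leq\ddyn\qquad\text{for all dynamic networks.}
\end{equation}
By Lemma \ref{lem:descent}, $\gamma\sim\gamma'$ implies $\rho_k(\gamma,\gamma')=0$, so $\rho_k$ is stable. An interleaving over $\F_0$ can be tensored with $\F$, which gives $\dW(M,N)\leq\rho_k$. The other inequalities hold by definition. \qed

\subsection{Pulsed DMSs}\label{sec:pulse}

We will satisfy the triangle inequality by letting different distances become small at different times.

Fix a continuous function $r:\R\to[0,\infty]$ with $r(0)=0$ and $r(t)=\infty$ for $|t|\geq\frac12$. Let $\tau>0$, let $c:\R\to(0,\infty)$ be continuous, and let $(w_j)_{j\in\Z}$ be pseudo-ultrametrics on a finite set with values in $[0,\infty]$. The \emph{pulsed DMS} with step $\tau$, ceiling $c$ and pulses $w_j$ is given, for $x\neq x'$, by
\begin{equation}\label{eq:pulse}
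d(t)(x,x'):=\min\Big\{c(t),\ \min_{j\in\Z}\ \max\{w_j(x,x'),\,r(t/\tau-j)\}\Big\}.
\end{equation}
At each time at most one of the numbers $r(t/\tau-j)$ is finite. So $d(t)$ is a pseudo-ultrametric, it is continuous in $t$, and it is a metric at $t=\tau/2$. When we specify pulses, all unmentioned distances between distinct points are $\infty$.

Say that $(I,\delta)\in\Pb$ \emph{sees} $j$ if $r(t/\tau-j)\leq\delta$ for some $t\in I$. The indices seen form a finite interval of $\Z$, possibly empty, which grows with $(I,\delta)$. If $\delta\geq\min_Ic$, the Rips complex at $(I,\delta)$ is a full simplex. Otherwise its edges are the pairs with $w_j\leq\delta$ for some $j$ that is seen.

\paragraph{Signals.}
Let $\Qb$ be the poset of pairs $\bq=([s,t],m)$, where $[s,t]$ is a non-empty finite interval of $\Z$ and $m\in\Z_+$. For $h\in\Z_+$ put $\bq^h:=([s-h,t+h],m+h)$. This defines $h$-interleavings of $\Qb$-indexed modules. Given $\alpha>0$, put $\bar\bq:=([\alpha s,\alpha t],2\alpha m)\in\Pb$, so that $\overline{\bq^h}=\bar\bq^{\,h\alpha}$.

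A \emph{signal} is a function $u:\Z\to\Z_+\cup\{\infty\}$. It is \emph{on} at $(J,m)\in\Qb$ if $\min_Ju\leq m$, and \emph{off} otherwise. The set $\Off(u)$ where it is off is a downset. A family of signals $f_e$, indexed by the two-element subsets $e$ of $X$, defines a \emph{signal filtration} $K$ on $X$: the complex $K_\bq$ is the flag complex whose edges are the $e$ with $f_e$ on at $\bq$.

\begin{lemma}[One pair at a time]\label{lem:serial}
Let $\gamma_X$ be a dynamic network and let $c$ be a ceiling with $c(t)\geq d_X(t)$ for all $t$. Let $\alpha>0$ and let $\nu\geq\binom{|X|}{2}$ be an integer. There is a signal filtration $K$ on $X$, with signals $f_e$, such that:
\begin{enumerate}
\item\label{it:one} For each $n$, at most one of the values $f_e(n)$ is finite.
\item\label{it:sandwich} $K_\bq\subset\rips(\gamma_X)_{\overline{\bq^\nu}}$ and $\rips(\gamma_X)_{\bar\bq}\subset K_{\bq^\nu}$ for all $\bq\in\Qb$.
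\item\label{it:close} For every integer $\kappa\geq1$, the pulsed DMS $\gamma_X'$ with step $\alpha/\kappa$, ceiling $c$ and pulses $w_{n\kappa}(e)=2\alpha f_e(n)$ satisfies $\ddyn(\gamma_X,\gamma_X')\leq(\nu+1)\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|X|\geq2$. List the pairs as $(e_n)_{n\in\Z}$, with period $\binom{|X|}{2}$. Put
\[
f_{e_n}(n):=\Big\lceil\frac1{2\alpha}\bigvee_{[n\alpha]^{\nu\alpha}}d_X(e_n)\Big\rceil,\qquad f_e(n):=\infty\ \text{ for }e\neq e_n .
\]
Item \ref{it:one} and the first inclusion in \ref{it:sandwich} are immediate. Given $t$ and $e$, there is $n$ with $e_n=e$ and $|n\alpha-t|\leq\nu\alpha$, and then $f_e(n)\leq\lceil d_X(t)(e)/(2\alpha)\rceil$. This gives the second inclusion. It also gives $d(n\alpha)(e)\leq d_X(t)(e)+2\alpha$, where $d$ is the distance of $\gamma_X'$.

Conversely, either $d(t)(e)=c(t)\geq d_X(t)(e)$, or $d(t)(e)\geq2\alpha f_e(n)$ for some $n$ with $|n\alpha-t|\leq\alpha/2$. In both cases $d(t)(e)\geq\bigvee_{[t]^{(\nu+1)\alpha}}d_X(e)$. So the diagonal is a $(\nu+1)\alpha$-tripod.
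\end{proof}

\subsection{A common kernel description of interleaved modules}

Let $A,B$ be disjoint finite sets and let $\Phi\in\F_0^{B\times A}$. Call $S\subset A\sqcup B$ \emph{closed} if $a\in S$ and $\Phi_{ba}\neq0$ imply $b\in S$. For closed $S$ put
\[
\Kc(S):=\ker\big(\F_0^{A\setminus S}\longrightarrow\F_0^{B\setminus S}\big),
\]
where the map is the corresponding submatrix of $\Phi$. For closed sets $S\subset S'$, the coordinate projection sends $\Kc(S)$ into $\Kc(S')$. Thus $\Kc$ is a functor on closed sets.

Fix $h\in\Z_+$. For a signal $u$, put $\hat u(n):=\max\{0,\min_{[n-h,n+h]}u-h\}$. Then $\hat u$ is off at $\bq$ if and only if $u$ is off at $\bq^h$.

Let $K,K'$ be signal filtrations on $X,Y$. An $h$-interleaving $(\phi,\psi)$ between $\Hrm_k(K)$ and $\Hrm_k(K')$ has \emph{finite type} if there are only finitely many distinct triples $(K_\bq,K'_{\bq^h},\phi_\bq)$ and $(K'_\bq,K_{\bq^h},\psi_\bq)$.

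\begin{proposition}\label{prop:kernel}
Suppose that $M=\Hrm_k(K)$ and $M'=\Hrm_k(K')$ have an $h$-interleaving of finite type. Then there are a finite matrix $\Phi\in\F_0^{B\times A}$ with $\ker\Phi=0$ and signals $u_i,u_i'$, $i\in A\sqcup B$, such that:
\begin{enumerate}
\item\label{it:hat} For each $i$, either $u_i'=\widehat{u_i}$ or $u_i=\widehat{u_i'}$.
\item The sets $S_\bq:=\{i:u_i\text{ is on at }\bq\}$ and $S'_\bq:=\{i:u'_i\text{ is on at }\bq\}$ are closed.
\item $M_\bq\cong\Kc(S_\bq)$ and $M'_\bq\cong\Kc(S'_\bq)$, naturally in $\bq$.
\end{enumerate}
\end{proposition}

The matrix is finite because of the following lemma.

\begin{lemma}[Splitting a signal]\label{lem:split}
Suppose that $\Off(u)=\Db_1\cup\dots\cup\Db_l$, where the $\Db_i$ are downsets of $\Qb$. Then there are signals $v_i$ with $\Off(v_i)\subset\Db_i$ and $\bigcup_i\Off(v_i)=\Off(u)$.
\end{lemma}

\begin{proof}
An \emph{$m$-run} is a maximal interval $E\subset\Z$, possibly infinite, on which $u>m$. Exhaust $E$ by an increasing sequence of finite intervals. By the pigeonhole principle, and since the $\Db_i$ are downsets, there is $i$ such that $(J,m)\in\Db_i$ for every finite interval $J\subset E$. Give $(E,m)$ one such label $i$. Let $v_i(n)$ be the supremum of $m+1$ over all $(E,m)$ with label $i$ and $n\in E$, or $0$ if there are none.

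If $u$ is off at $(J,m)$, then $J$ lies in an $m$-run, and $v_i$ is off at $(J,m)$ for the label $i$ of that run. Conversely, let $v_i$ be off at $(J,m)$. Each $n\in J$ lies in an $m_n$-run $E_n$ with label $i$, where $m_n\geq m$. Choose $n$ with $m_n$ least. Then $u>m_n$ on all of $J$, so $J\subset E_n$. Hence $(J,m)\leq(J,m_n)\in\Db_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
\emph{Columns.} For a flag complex $G$ with vertex set $X$, let $u_G:=\min_{e\notin G}f_e$, with $\min\emptyset=\infty$. This signal is off at $\bq$ exactly when $K_\bq\subset G$. Let $A_X$ be the set of pairs $a=(G,\xi)$, where $\xi$ runs over a fixed basis of the dual space of $\Hrm_k(G)$. Put $u_a:=u_G$. For $\bq\in\Off(u_a)$, let $\mu_{a,\bq}$ be the functional $M_\bq\to\Hrm_k(G)\to\F_0$ given by $\xi$. Define $A_Y$, and $u'_a$ and $\mu'_{a,\bq}$ for $a\in A_Y$, in the same way from $K'$.

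Let $A:=A_X\sqcup A_Y$, and complete the definitions by
\[
u_a':=\widehat{u_a},\quad\mu'_{a,\bq}:=\mu_{a,\bq^h}\,\psi_\bq\quad(a\in A_X);\qquad
u_a:=\widehat{u_a'},\quad\mu_{a,\bq}:=\mu'_{a,\bq^h}\,\phi_\bq\quad(a\in A_Y).
\]
For each $a\in A$, the functionals $\mu_{a,\bq}$, $\bq\in\Off(u_a)$, commute with the structure maps. They therefore define a natural map $\mu_\bq:M_\bq\to\F_0^{A\setminus S_\bq}$. It is injective, as one sees from the coordinates with $G=K_\bq$. The same holds for $\mu'$. Moreover, for every $a\in A$,
\begin{equation}\label{eq:transfer}
\bq^h\in\Off(u_a)\quad\Longrightarrow\quad\bq\in\Off(u_a')\ \text{ and }\ \mu'_{a,\bq}=\mu_{a,\bq^h}\,\psi_\bq .
\end{equation}
For $a\in A_X$ this is the definition. For $a\in A_Y$, the hypothesis says that $u_a'$ is off at $\bq^{2h}$, and the conclusion holds because $\phi_{\bq^h}\psi_\bq$ is a structure map.

\emph{Equations.} For $\lambda\in\F_0^A$, let $\Db_\lambda$ be the set of $\bq$ such that every $u_a$ with $\lambda_a\neq0$ is off at $\bq$ and $\sum_a\lambda_a\mu_{a,\bq}=0$. This is a downset. An \emph{equation for $M$} is a pair $(\lambda,v)$, where $v$ is a signal with $\Off(v)\subset\Db_\lambda$. Equations for $M'$ are defined in the same way. By (\ref{eq:transfer}), if $(\lambda,v)$ is an equation for $M$, then $(\lambda,\hat v)$ is an equation for $M'$. The symmetric statement also holds.

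We choose finitely many equations for $M$, of two kinds.
\begin{itemize}
\item For each $G$, restrict to $\Hrm_k(G)$ the functionals of all $(G_1,\xi)\in A_X$ with $G_1\supset G$. Take the equations $(\lambda,u_G)$, where $\lambda$ runs over a basis of the linear relations among these restrictions.
\item Let $a\in A_Y$ and $\bq\in\Off(u_a)$. The functional $\mu_{a,\bq}$ is a unique linear combination of the functionals indexed by the pairs $(K_\bq,\xi)\in A_X$. So $\bq\in\Db_\lambda$ for a vector $\lambda$ supported on $A_X\cup\{a\}$ with $\lambda_a=1$. This vector depends only on $a$ and $(K_\bq,K'_{\bq^h},\phi_\bq)$. By finite type, $\Off(u_a)$ is a finite union of such downsets $\Db_\lambda$. Take the equations $(\lambda,v)$ provided by Lemma \ref{lem:split}.
\end{itemize}
Suppose that $x\in\F_0^{A\setminus S_\bq}$ satisfies $\sum_a\lambda_ax_a=0$ for every chosen $(\lambda,v)$ with $v$ off at $\bq$. The equations of the first kind for $G=K_\bq$ give $y\in M_\bq$ such that $x$ and $\mu_\bq(y)$ agree on $A_X\setminus S_\bq$. Those of the second kind then force agreement on $A_Y\setminus S_\bq$. So the chosen equations cut out exactly the image of $\mu_\bq$. Choose equations for $M'$ in the same way.

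\emph{Rows.} Each chosen equation $(\lambda,v)$ for $M$ gives a row $b$ of $\Phi$ equal to $\lambda$, with $u_b:=v$ and $u_b':=\hat v$. Each chosen equation for $M'$ gives a row with $u_b':=v$ and $u_b:=\hat v$. Finally, add the rows of the $A\times A$ identity matrix, with $u_b=u_b'=0$. These signals are never off, and the rows ensure $\ker\Phi=0$. Every row is now an equation for both modules. Hence $S_\bq$ and $S_\bq'$ are closed, and the images of $\mu_\bq$ and $\mu'_\bq$ are $\Kc(S_\bq)$ and $\Kc(S'_\bq)$.
\end{proof}

\subsection{Realizing a kernel by disjoint cliques}

A single pulse can turn several disjoint sets of points into cliques. We now realize $\Kc$ by this operation on top of a fixed graph. The edges of the fixed graph will later be switched on one at a time, so we must also control its subgraphs.

\begin{proposition}\label{prop:graph}
Let $k\geq2$, and let $\Phi\in\F_0^{B\times A}$ with $\ker\Phi=0$. There are a finite graph $\Gamma$, a linear order on its edges, and pairwise disjoint independent sets of vertices $\Sigma_i$, $i\in A\sqcup B$, with the following properties. For a spanning subgraph $\Gamma'\subset\Gamma$ and a closed set $S$, let $\Fl(\Gamma',S)$ be the flag complex of $\Gamma'$ after each $\Sigma_i$ with $i\in S$ has been made a clique. Then:
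\begin{enumerate}
\item\label{it:full} $\Hrm_k(\Fl(\Gamma,S))\cong\Kc(S)$, naturally in $S$.
\item\label{it:prefix} If $\Kc(S)=0$ and the edges of $\Gamma'$ form an initial segment, then $\Hrm_k(\Fl(\Gamma',S))=0$.
\item\label{it:empty} $\Hrm_k(\Fl(\Gamma',\emptyset))=0$ for every $\Gamma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Since $\F_0$ is prime, we can represent $\Phi$ by an integer matrix with the same zero entries, after clearing denominators if $\F_0=\QQ$. Let $W$ be a wedge of $k$-simplices $D_b$, $b\in B$, at a vertex $o$. For $a\in A$, let $W_a$ be the union of $o$ and the $D_b$ with $\Phi_{ba}\neq0$.

As $k-1\geq1$, there is a simplicial map from a triangulated $(k-1)$-sphere to the $(k-1)$-skeleton of $W_a$ that sends the fundamental cycle to $\sum_b\Phi_{ba}\,\partial D_b$. Attach its simplicial mapping cone to $W_a$ (see \cite[proof of Theorem 2C.5]{hatcher}) and call the result $Q_a$. Since $W_a$ is contractible, $Q_a$ has the homology of a $k$-sphere. It has a fundamental cycle $z_a$ with coefficient $\Phi_{ba}$ on $D_b$.

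Let $T$ be obtained by gluing each $Q_a$ to $W$ along $W_a$. It has dimension at most $k$, and the $z_a$ form a basis of its $k$-cycles. We identify $x\in\F_0^A$ with the cycle $\sum_ax_az_a$, whose coefficient on $D_b$ is $(\Phi x)_b$.

Pass to the barycentric subdivision, so that $T$ is a flag complex. Let $\Sigma_b$ consist of the barycenter $m_b$ of $D_b$ and one original vertex of $D_b$ other than $o$. For each $a$ and each maximal simplex $\sigma$ of $Q_a$, add a new vertex $v_{a,\sigma}$ joined to the vertices of $\sigma$. Let $\Sigma_a$ be the set of these vertices. The graph $\Gamma$ consists of the new edges and all edges of $T$ except the $\Sigma_b$. Order its edges in three phases: first the new edges, then the remaining edges containing some $m_b$, then the rest.

\emph{Two reductions.} Fix $\Gamma'$ and $S$. Let $T'\subset T$ be the part of $\Fl(\Gamma',S)$ spanned by the vertices of $T$.

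If $a\notin S$, the link of $v_{a,\sigma}$ is a flag complex on at most $k+1$ vertices. It has no $k$-cycles. A non-zero $(k-1)$-cycle on $k+1$ vertices is a multiple of the boundary of the $k$-simplex, and a flag complex fills it because $k\geq2$. By the Mayer-Vietoris sequence, deleting these vertices does not change $\Hrm_k$. Let $L$ be the complex that remains.

If $a\in S$, let $C_a\subset L$ be generated by the simplices that meet $\Sigma_a$, and put $Q_a':=C_a\cap T'$. For $\beta\in Q_a'\cup\{\emptyset\}$, the common neighbors of $\beta$ in $\Sigma_a$ span a non-empty full simplex. Filter the augmented chain complex of $C_a$ by the number of vertices in $T$. The graded pieces are sums of shifted augmented chain complexes of these full simplices, so $C_a$ is acyclic. Now $L=T'\cup\bigcup_{a\in S}C_a$, and different $C_a$ meet only inside $T'$. The sequence of the pair $(L,T')$ therefore reads
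\begin{equation}\label{eq:les}
\bigoplus_{a\in S\cap A}\Hrm_k(Q_a')\longrightarrow\Hrm_k(T')\longrightarrow\Hrm_k(L)\longrightarrow\bigoplus_{a\in S\cap A}\Hrm_{k-1}(Q_a').
\end{equation}

\emph{Proof of \ref{it:empty}.} Here $L=T'$ contains none of the edges $\Sigma_b$. So $\Hrm_k(T')\subset\ker\Phi=0$.

\emph{Proof of \ref{it:full}.} Here $T'$ is $T$ without the simplices that contain some $\Sigma_b$, $b\notin S$. Thus $\Hrm_k(T')=\{x:(\Phi x)_b=0\text{ for all }b\notin S\}$. Since $S$ is closed, $Q_a'=Q_a$ for $a\in S$. By (\ref{eq:les}), $\Hrm_k(L)$ is the quotient of $\Hrm_k(T')$ by the $z_a$ with $a\in S$. The coordinate projection identifies this quotient with $\Kc(S)$, naturally in $S$.

\emph{Proof of \ref{it:prefix}.} During the first two phases, $T'$ lies in a graph whose edges form stars centered at the $m_b$, and these stars share only $o$. So $T'$ and the $Q_a'$ are forests. Since $k\geq2$, (\ref{eq:les}) gives $\Hrm_k(L)=0$.

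In the third phase $Q_a'=Q_a\cap T'$, and $D_b\cap T'$ is a cone with apex $m_b$ for every $b\in S$. So $W_a\cap T'$ is acyclic for every $a\in S$. Put $T^\circ:=T'\cap(W\cup\bigcup_{a\notin S}Q_a)$. The complex $L$ is obtained from $T^\circ$ by attaching the acyclic complexes $C_a$ along the acyclic complexes $W_a\cap T'$. Hence $\Hrm_k(L)\cong\Hrm_k(T^\circ)$. A $k$-cycle $x$ of $T^\circ$ is supported on $A\setminus S$ and has $(\Phi x)_b=0$ for $b\notin S$. It therefore lies in $\Kc(S)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

Write $\rho:=\rho_k(\gamma_X,\gamma_Y)$. Fix $\eps\in(\rho,\rho+\eta)$ and an $\eps$-interleaving $(f,g)$ over $\F_0$. Let the integer $\nu$ bound the number of pairs in $X$ and in $Y$. Choose an integer $h_0\geq1$ so large that $\alpha:=\eps/h_0$ satisfies $(\nu+1)\alpha<\eta$ and $\eps+2\nu\alpha<\rho+\eta$. Put $h:=h_0+2\nu$. Choose a ceiling $c$ above both $d_X$ and $d_Y$, constant if they are bounded.

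Let $K,K'$ be the signal filtrations given by Lemma \ref{lem:serial} for $\gamma_X,\gamma_Y$. Composing $(f,g)$ with the inclusions in Lemma \ref{lem:serial} \ref{it:sandwich} gives an $h$-interleaving between $M:=\Hrm_k(K)$ and $M':=\Hrm_k(K')$.

\paragraph{The interleaving has finite type.}
There are finitely many simplicial complexes on $X$ and on $Y$, so this is automatic if $\F_0$ is finite. In the eventually constant case, it suffices by symmetry to show that there are finitely many triples $\big(\rips(\gamma_X)_{\bar\bq},\rips(\gamma_Y)_{\bar\bq^\eps},f_{\bar\bq}\big)$.

Choose an integer $n_0$ such that $2\alpha n_0$ exceeds all distances, and both DMSs are constant on $(-\infty,-n_0\alpha+\eps]$ and on $[n_0\alpha-\eps,\infty)$. Given $\bq=([s,t],m)$, replace each of $s,t,m$ by the nearest integer in $[-n_0,n_0]$ to get $\bq_0$. The indices $\bq$, $\bq_0$ and their join give the same two complexes. By naturality they give the same triple. There are only finitely many $\bq_0$.

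\paragraph{The four DMSs.}
Apply Proposition \ref{prop:kernel} and then Proposition \ref{prop:graph}. Let $\Gamma$ have $l$ edges, and put $\kappa:=2l+1$. All four DMSs are pulsed, with step $\tau=\alpha/\kappa$ and ceiling $c$. Take $\gamma_X'$ and $\gamma_Y'$ from Lemma \ref{lem:serial} \ref{it:close}. They are at distance less than $\eta$ from $\gamma_X$ and $\gamma_Y$.

The DMS $\gamma_X''$ lives on the vertices of $\Gamma$. For $n\in\Z$, its pulses are as follows.
\begin{itemize}
\item The pulse $w_{n\kappa}$ puts distinct points of $\Sigma_i$ at distance $2\alpha u_i(n)$, for every $i$.
\item For $1\leq j\leq l$, the pulses $w_{n\kappa+j}$ and $w_{n\kappa-j}$ put the ends of the $j$-th edge of $\Gamma$ at distance $0$.
\end{itemize}
These are pseudo-ultrametrics because the $\Sigma_i$ are disjoint. Define $\gamma_Y''$ in the same way, with $u_i'$ in place of $u_i$.

\paragraph{The modules agree.}
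Let $\bp=(I,\delta)$. If $\delta\geq\min_Ic$, then $\Hrm_k(\gamma_X')$ and $\Hrm_k(\gamma_X'')$ both vanish at $\bp$. Otherwise let $J$ be the interval of those $n$ for which $\bp$ sees $n\kappa$. If $J$ is empty, both modules again vanish, the second by Proposition \ref{prop:graph} \ref{it:empty}.

If $J$ is not empty, put $\bq:=(J,\lfloor\delta/(2\alpha)\rfloor)$. Then
\[
\rips(\gamma_X')_\bp=K_\bq\qquad\text{and}\qquad\rips(\gamma_X'')_\bp=\Fl(\Gamma',S_\bq),
\]
where the edges of $\Gamma'$ form an initial segment. If $|J|=1$, then $K_\bq$ has at most one edge, so $\Kc(S_\bq)\cong M_\bq=0$. Both modules then vanish, by Proposition \ref{prop:graph} \ref{it:prefix}. If $|J|\geq2$, then $\Gamma'=\Gamma$ and
\[
\Hrm_k(\gamma_X'')_\bp\cong\Kc(S_\bq)\cong M_\bq=\Hrm_k(\gamma_X')_\bp .
\]
These isomorphisms are natural in $\bp$, and both modules vanish at all other indices. So $\gamma_X'\sim\gamma_X''$, and in the same way $\gamma_Y'\sim\gamma_Y''$.

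\paragraph{The distance bound.}
The DMSs $\gamma_X''$ and $\gamma_Y''$ differ only on pairs inside some $\Sigma_i$. Fix such a pair and a time $t$. If its distance in $\gamma_X''$ is $c(t)$, then its distance in $\gamma_Y''$ at time $t$ is no larger. Otherwise its distance in $\gamma_X''$ is $\max\{2\alpha u_i(n),r(t/\tau-n\kappa)\}$ for some $n$.

By Proposition \ref{prop:kernel} \ref{it:hat}, there is $n'$ with $|n'-n|\leq h$ and $u_i'(n')\leq u_i(n)+h$. At time $t+(n'-n)\alpha$, the distance in $\gamma_Y''$ is then larger by at most $2h\alpha$. The same holds with the roles exchanged. So the diagonal is an $h\alpha$-tripod, and $h\alpha=\eps+2\nu\alpha<\rho+\eta$. \qed

\section{Details about the counterexamples}\label{sec:negative}

\subsection{Two lemmas}

The universal pseudometric has approximate midpoints. We will find pairs that have none for $\rho_k$. The interpolation below is of the kind used for geodesics in \cite{KMS}.

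\begin{lemma}[Midpoints]\label{lem:midpoint}
Let $\gamma_X,\gamma_Y$ be bounded dynamic networks and let $\theta_0>0$. Suppose that no dynamic network $\gamma_Z$ has both $\rho_k(\gamma_X,\gamma_Z)<\theta_0$ and $\rho_k(\gamma_Z,\gamma_Y)<\theta_0$. Then for every $\eta>0$ there are bounded DMSs $\gamma_X',\gamma_Y'$, within $\ddyn$-distance $\eta$ of $\gamma_X,\gamma_Y$, such that $\dU{k}(\gamma_X',\gamma_Y')\geq2\theta_0-2\eta$.
\end{lemma}

\begin{proof}
First, a tripod can be divided. Let $R$ be an $(\eps_1+\eps_2)$-tripod between two DMSs, and let $d_1,d_2$ be their distances pulled back to $R$. Define a dynamic network on $R$ by
\[
d(t):=\max\Big\{0,\ \bigvee_{[t]^{\eps_1}}d_1-2\eps_1,\ \bigvee_{[t]^{\eps_2}}d_2-2\eps_2\Big\}.
\]
Given a pair of points and a time $t$, choose $t'\in[t]^{\eps_1+\eps_2}$ with $d_2(t')\leq d_1(t)+2\eps_1+2\eps_2$. Any $t''\in[t]^{\eps_1}\cap[t']^{\eps_2}$ has $d(t'')\leq d_1(t)+2\eps_1$. Also $\bigvee_{[t]^{\eps_1}}d_1\leq d(t)+2\eps_1$ by definition. So the new network is within $\eps_1$ of the first DMS, and likewise within $\eps_2$ of the second.

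Take $\gamma_X',\gamma_Y'$ from Lemma \ref{lem:serial}, with a constant ceiling. If the conclusion fails, there is a chain as in (\ref{eq:chain}) whose steps are $\eps_i$-tripods with $\sum_i\eps_i<2\theta_0-2\eta$. Divide the chain at half its total length to get $\gamma_Z$. By (\ref{eq:stability}), $\gamma_Z$ is at $\rho_k$-distance less than $\theta_0$ from both $\gamma_X$ and $\gamma_Y$, a contradiction.
\end{proof}

Each example for Theorem \ref{thm:main} \ref{it:sharp} will have $\rho_k\leq1$ (or $\rho_0^{\mathrm{full}}\leq1$) and $\theta_0>\frac12$. By Lemma \ref{lem:midpoint} and (\ref{eq:stability}), nearby bounded DMSs then satisfy the required strict inequality.

We divide time into the \emph{blocks} $\Bc_j:=[100j,100j+100]$, $j\in\Z$.

\begin{lemma}[Blockwise presentations]\label{lem:blocks}
Let $k\geq1$. Fix finitely many generators and finitely many $\F_0$-linear relations among them. In each block, give each generator and relation an entry scale in $[0,\infty]$, so that no relation enters before a generator it involves. Let $M_{(I,\delta)}$ be presented by the generators and relations that have entered by scale $\delta$ in some block meeting $I$. If $M$ vanishes for $\delta\geq20$, then $M\cong\Hrm_k(\gamma)$ for a bounded dynamic network $\gamma$.
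\end{lemma}

\begin{proof}
Take a wedge of $k$-spheres, one for each generator. For each relation, attach a $(k+1)$-cell to the spheres it involves, with integer degrees representing a non-zero multiple of the relation. Use simplicial mapping cones, so that closed cells are subcomplexes. In each block, the wedge point enters at scale $0$, and any other simplex enters with the first closed cell containing it.

The points of $\gamma$ are the simplices. For $\sigma\subsetneq\sigma'$, their distance at time $t$ is the least entry scale of $\sigma'$ in a block containing $t$, truncated at $20$. All other distinct points are at distance $20$. For $\delta<20$, the Rips complex is the barycentric subdivision of the subcomplex that has entered, together with isolated vertices. For $\delta\geq20$ it is a simplex.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} \ref{it:field}}

Let $V:=\F_p^{p+1}$, with standard basis $e_0,\dots,e_p$, and let $\mathbf 1:=\sum_ie_i$. Let $C\subset V$ be the plane of vectors
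\[
\big(y,\ y-x,\ y-2x,\ \dots,\ y-(p-1)x,\ x\big),\qquad x,y\in\F_p .
\]
Every vector of $C$ has a zero coordinate. Taking $x=1$ and $y\in\F\setminus\F_p$ gives a vector of $C\otimes\F$ with no zero coordinate.

Let $(U_j,U_j')_{j\in\Z}$ run periodically through the pairs $(\langle e_i\rangle,\langle e_i\rangle)$ and $(\langle\mathbf1\rangle,C)$. We use Lemma \ref{lem:blocks}, with a basis of $V$ entering at scale $0$ in every block. For the first network, kill $U_j$ at scale $12$ and $V$ at scale $16$ in block $\Bc_j$. For the second, kill $U_j'$ at scale $14$ and $V$ at scale $18$.

Over $\F$, let $H$ be an invertible diagonal matrix with $H\mathbf1\in C\otimes\F$. Then $H$ and $H^{-1}$ induce a $1$-interleaving.

Suppose that there is a $\theta$-interleaving over $\F_p$ with $\theta<3$. At the indices $(I,0)$, its first map is an endomorphism $H$ of $V$, which is independent of $I$ by naturality. It is invertible because $4\theta<12$. Naturality at the midpoint of $\Bc_j$, from scale $0$ to scale $12$, gives $HU_j\subset U_j'$, because $12+2\theta<18$. So $H$ is diagonal and $H\mathbf1\in C$ has no zero coordinate, which is impossible. Hence $\rho_k\geq3$.

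Approximating the two networks by DMSs, using Lemma \ref{lem:serial} and (\ref{eq:stability}), completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main} \ref{it:sharp} in degree zero}

Let $X=Y=\{1,2,3\}$. All distances between distinct points are $10$, with the following exceptions. On $\Bc_{-2}$ the pair $\{1,2\}$ is at distance $0$. On $\Bc_0$ all pairs are at distance $2$. On $\Bc_2$ the pair $\{1,2\}$ is at distance $0$ in $\gamma_X$, while the pair $\{1,3\}$ is at distance $0$ in $\gamma_Y$. Let $M,N$ be the two modules.

At $(I,\delta)$, map the vertices by the transposition $(2\,3)$ if $I\subset(100,\infty)$, and by the identity otherwise. When $I$ meets $\Bc_0$, the complexes at $(I,\delta)^1$ are simplices. So these maps induce a full $1$-interleaving, and $\rho_0^{\mathrm{full}}\leq1$.

Suppose that $P=\Hrm_0(\gamma_Z)$ is $\theta$-interleaved with both $M$ and $N$, where $\theta<1$. Let $f,f'$ be the interleaving maps from $P$ to $M,N$. At $([-50,150],0)$ they give linear maps $F,F':\F_0^Z\to\F_0^3$. By naturality, the same maps are obtained at $(\{-50\},0)$ and at $(\{150\},0)$. The interleaving identity at $(\{-50\},0)$ shows that $F$ is onto, since $P$ is everywhere spanned by vertices.

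If $f_\bp(x)=0$, then $x$ vanishes in $P_{\bp^{2\theta}}$, so $f'_\bp(x)$ vanishes in $N_{\bp^{3\theta}}$. Choose $x$ with $F(x)=e_1-e_2$. Taking $\bp=([-150,-50],0)$ gives $F'(x)\in\langle e_1-e_2\rangle$. Taking $\bp=([150,250],0)$ gives $F'(x)\in\langle e_1-e_3\rangle$. So $F'(x)=0$. The symmetric argument at $(\{-50\},0)$ now gives $F(x)=0$, a contradiction. Lemma \ref{lem:midpoint} applies with $\theta_0=1$. \qed

\subsection{Proof of Theorem \ref{thm:main} \ref{it:sharp} in characteristic zero}

Let $k\geq1$ and $\F_0=\QQ$. We will force a midpoint to contain infinitely many different configurations of lines, which a finite network cannot do.

\paragraph{The networks.}
Let $G:=\mathrm{diag}(2,3)$, and fix distinct lines $\ell_1,\ell_2,\ell_3\subset\QQ^2$. \emph{Period} $n$ consists of the blocks $\Bc_{6n+1},\dots,\Bc_{6n+6}$. We use Lemma \ref{lem:blocks}. The generators are bases of three copies $V_0,V_1,V_2$ of $\QQ^2$, with indices read modulo $3$.

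We first define $M$. Throughout period $n$, the spaces $V_n$ and $V_{n+1}$ enter at scale $0$, together with relations identifying $v\in V_n$ with $Gv\in V_{n+1}$. For $i=1,2,3$, in block $\Bc_{6n+i}$ we kill $\ell_i\subset V_n$ at scale $8$ and $V_n$ at scale $12$. In block $\Bc_{6n+3+i}$ we kill $V_n$ at scale $10$. Define $N$ in the same way, but replace $G$ by $2\cdot\id$ and exchange the roles of $\Bc_{6n+i}$ and $\Bc_{6n+3+i}$.

If $I$ meets three periods, both modules vanish, since $1$ is not an eigenvalue of $G^3$ or of $8\cdot\id$. If $I$ meets only periods among $n$ and $n+1$, send $v\in V_m$ to $G^{-m}v\in\QQ^2$, for $m=n,n+1,n+2$. This exhibits $M$ as a quotient of the constant module $\QQ^2$, in which the line killed in $\Bc_{6n+i}$ is $G^{-n}\ell_i$. Similarly $N$ is a quotient of $\QQ^2$, in which the line killed in $\Bc_{6n+3+i}$ is $\ell_i$. The identity of $\QQ^2$ induces a $1$-interleaving.

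\paragraph{There is no midpoint.}
Suppose that $P=\Hrm_k(\gamma_Z)$ is $\theta$-interleaved with both modules, where $\theta<1$. Write $f$ for the map from $P$ to $M$, and $g,g'$ for the maps from $M,N$ to $P$. Let $t_j$ be the midpoint of $\Bc_j$, and put
\[
\bp_j:=([t_j]^1,2),\qquad\bp_j':=([t_j]^3,10),\qquad\bq_n:=([t_{6n+1},t_{6n+6}]^3,6).
\]
Let $g_n,g_n':\QQ^2\to P_{\bq_n}$ be the components of $g,g'$ at $\bq_n^{-\theta}$. They are injective because $6+2\theta<8$.

Let $j=6n+i$ with $1\leq i\leq 6$. The map $f_{\bp_j}:P_{\bp_j}\to\QQ^2$ is onto, and the structure map $P_{\bp_j}\to P_{\bq_n}$ equals $g_nf_{\bp_j}$. Its image is therefore the plane $W_n:=\operatorname{im}g_n$. By symmetry, $W_n=\operatorname{im}g_n'$. The automorphism $H:=g_n^{-1}g_n'=f_{\bq_n}g_n'$ of $\QQ^2$ is independent of $n$, by naturality at the join of $\bq_n$ and $\bq_{n+1}$.

Let $L_{n,i}\subset W_n$ be the image of $\ker(P_{\bp_j}\to P_{\bp_j'})$. For $i\leq3$, the module $M$ equals $\QQ^2/G^{-n}\ell_i$ at both $(\bp_j')^{-\theta}$ and $(\bp_j')^{\theta}$. So this kernel is $f_{\bp_j}^{-1}(G^{-n}\ell_i)$, and $L_{n,i}=g_n(G^{-n}\ell_i)$. In the same way $L_{n,3+i}=g_n'(\ell_i)$. Thus
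\[
(W_n;L_{n,1},\dots,L_{n,6})\cong(\QQ^2;\ell_1,\ell_2,\ell_3,G^nH\ell_1,G^nH\ell_2,G^nH\ell_3).
\]
An automorphism of $\QQ^2$ that fixes three lines is a scalar, and no non-zero power of $G$ is a scalar. So these configurations are pairwise non-isomorphic. But each is determined by thirteen simplicial complexes on the finite set $Z$, a contradiction. Lemma \ref{lem:midpoint} applies with $\theta_0=1$. \qed

\subsection{Proof of Theorem \ref{thm:main} \ref{it:sharp} in degree one}

It remains to treat $k=1$ and $\F_0=\F_p$. Let $V:=\F_p^3$. We will show that a midpoint would lift the projective plane over $\F_p$ to $\Z/p^2$. This is ruled out by von Staudt's classical construction of addition.

\begin{lemma}\label{lem:nolift}
Let $Z$ be a finite set and let $\omega:\F_p^Z\to V$ be linear. For a subspace $U\subset V$, let $\Delta_U$ be spanned by the differences $z-z'$, where $z,z'\in Z$ and $\omega(z-z')\in U$. There is no linear map $\sigma:V\to\F_p^Z$ such that $\omega\sigma=\id$ and $\sigma(\ell)\subset\Delta_\ell$ for every line $\ell\subset V$.
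\end{lemma}

\begin{proof}
Suppose that $\sigma$ exists. Then $\sigma(U)\subset\Delta_U$ and $\omega(\Delta_U)=U$ for every $U$. Let $\Lambda:=(\Z/p^2)^Z$, and write $\bar u$ for reduction modulo $p$. Put
\[
\tilde V:=\{u\in\Lambda:\bar u\in\sigma(V)\}\big/\{pu:\omega(\bar u)=0\}.
\]
The map $u\mapsto\omega(\bar u)$ sends $\tilde V$ onto $V$. Its kernel is identified with $V$ by $pu\mapsto\omega(\bar u)$. Multiplication by $p$ induces the identity from the quotient to the kernel. So $\tilde V\cong(\Z/p^2)^3$ and $\tilde V/p\tilde V=V$.

Let $\Lambda_U\subset\Lambda$ consist of the vectors whose coordinates sum to zero on each fiber of $Z\to V/U$. It reduces onto $\Delta_U$, and $pu\in\Lambda_U$ if and only if $\bar u\in\Delta_U$. Let $\tilde U$ be the image in $\tilde V$ of $\{u\in\Lambda_U:\bar u\in\sigma(U)\}$. It maps onto $U$ with kernel $\omega(\Delta_U)=U$. So $\tilde U$ is free of rank $\dim U$, and $U\subset U'$ implies $\tilde U\subset\tilde U'$.

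Call $e\in\tilde V$ \emph{good} if it generates $\tilde\ell$ for some line $\ell$. Two good vectors with independent reductions generate the lift of a plane. The lifts of two distinct planes span $\tilde V$. Their intersection therefore has order $p^2$, and it is the lift of the common line.

Choose good vectors $e_1,e_2,e_3$ that form a basis. Rescale $e_3$ by a unit so that $e_1+e_3$ is good, and then rescale $e_2$ so that $e_2-e_3$ is good. If $e_1+me_2$ is good, then so are, in turn,
\begin{align*}
e_1+me_2+e_3&\in\langle e_1+me_2,\,e_3\rangle\cap\langle e_1+e_3,\,e_2\rangle,\\
e_1+(m+1)e_2&\in\langle e_1+me_2+e_3,\,e_2-e_3\rangle\cap\langle e_1,\,e_2\rangle.
\end{align*}
By induction $e_1+pe_2$ is good. It has the same reduction as $e_1$ but is not a multiple of $e_1$, a contradiction.
\end{proof}

List the lines of $V$ as $\ell_0,\dots,\ell_n$. On the grid $\{0,\dots,n\}^2$, define a module $R$ by
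\[
R_{s,t}:=V/U_{s,t},\qquad U_{s,t}:=\sum_{i\leq s,\ n-i\leq t}\ell_i .
\]
Then $U_{0,0}=0$ and $U_{i,n-i}=\ell_i$. Splice a projective presentation of $R$ with an injective copresentation. This gives an exact sequence
\begin{equation}\label{eq:four}
E^1\longrightarrow E^2\longrightarrow E^3\longrightarrow E^4
\end{equation}
whose middle map has image $R$. Here $E^1,E^2$ are finite sums of indicator modules of principal upsets, and $E^3,E^4$ are finite sums of indicator modules of principal downsets. Each summand $y$ has a corner $(s_y,t_y)$. The maps are given by matrices. In the first and the last matrix, a non-zero entry from $y$ to $y'$ requires $(s_{y'},t_{y'})\leq(s_y,t_y)$.

\paragraph{The network.}
We realize (\ref{eq:four}) along the scale axis. For $j=1,\dots,4$, let $\Gamma^j$ be a bipartite graph, with left and right vertices. It is a wedge, at a left vertex $o$, of one edge $oo'$ and one even cycle for each summand of $E^j$. Choose the cycles long enough, starting from $j=4$, that there are graph homomorphisms $\Gamma^j\to\Gamma^{j+1}$ which fix $o,o'$ and induce the matrices of (\ref{eq:four}). We require the cycle $y$ to be mapped into the union of $oo'$ and the cycles $y'$ that have a non-zero entry from $y$.

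Let $X$ be the disjoint union of the four edge sets. For given $s$ and $j$, an edge $x$ of $\Gamma^i$ has no \emph{left label} if $i>j$, or if $i\leq2$ and $x$ lies on a cycle $y$ with $s<s_y$. Otherwise its left label is the left end of its image in $\Gamma^j$. This label is replaced by $o$ if $j\geq3$ and it lies on a cycle $y$ with $s>s_y$. Define \emph{right labels} for given $t$ and $j$ in the same way, using right ends, $t_y$ and $o'$. Equal labels stay equal when $s$, $t$ or $j$ increases; from $j=3$ to $j=4$ this uses the condition on corners.

At time $-100(s+1)$, put two distinct points at distance $2j$, where $j$ is least such that they have equal left labels for $s$ and $j$. At time $100(t+1)$, do the same with right labels. All remaining distances between distinct points, at all times, are $10$. This defines $\gamma_X$. Let $M:=\Hrm_1(\gamma_X)$.

The complex at $(I,\delta)$ is a disjoint union of simplices unless $2\leq\delta<10$ and $I$ contains special times of both signs. In that case let $s,t$ be the largest indices of these times, and let $j:=\lfloor\delta/2\rfloor$. The graph at $(I,\delta)$ is the union of two equivalence relations, given by left and by right labels. Each clique of such a union lies in one class. By the Mayer-Vietoris sequence, $M_{(I,\delta)}$ is naturally the cycle space of the bipartite graph whose vertices are the classes, and whose edges are the non-empty intersections of a left class with a right class.

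A point that lacks a label gives an edge with an end of degree one, which can be ignored. For $j\leq2$, what remains is $oo'$ together with the cycles of $\Gamma^j$ whose corner is $\leq(s,t)$. For $j\geq3$, the cycles whose corner is $\geq(s,t)$ remain, and the others are folded into a tree around $oo'$. So $M_{(I,\delta)}=E^j_{s,t}$, with the structure maps given by (\ref{eq:four}).

Consecutive maps in (\ref{eq:four}) compose to zero, so raising the scale by $4$ induces the zero map on $M$. Thus $M$ is $1$-interleaved with the zero module, which is the module of the one-point DMS $\gamma_Y$.

\paragraph{A midpoint has $R$ as a summand.}
Suppose that $P=\Hrm_1(\gamma_Z)$ is $\theta$-interleaved with both $M$ and $0$, where $\theta<\frac23$. We may assume $\theta>\frac13$. Put $\bp_{s,t}:=([-100s-150,\,100t+150],\,6)$ and $P_{s,t}:=P_{\bp_{s,t}}$. At the shifts of $\bp_{s,t}$ by $-3\theta,-\theta,\theta,3\theta$, the module $M$ equals $E^1_{s,t},E^2_{s,t},E^3_{s,t},E^4_{s,t}$.

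The interleaving with $M$ therefore factors the middle map of (\ref{eq:four}) as $E^2\to P\to E^3$. The composites $E^1\to P$ and $P\to E^4$ factor through a structure map of $P$ with shift $2\theta$, which is zero. By exactness we get morphisms $\iota:R\to P$ and $\pi:P\to R$ on the grid, with $\pi\iota=\id$.

\paragraph{The contradiction.}
Let $G_s$ and $G_t'$ be the graphs of $\gamma_Z$ at scale $6$ on the intervals $[-100s-150,0]$ and $[0,100t+150]$. Then $P_{s,t}$ is the first homology of the flag complex of $G_s\cup G_t'$. The map $\pi$ kills all cycles of $G_s$ and of $G_t'$, because $M$ vanishes on the $\theta$-thickenings of these two intervals.

Let $B_s,B_t'\subset\F_p^Z$ be the spaces of boundaries of $1$-chains of $G_s,G_t'$. For $x\in B_s\cap B_t'$, write $x=\partial c=\partial c'$ with $c$ in $G_s$ and $c'$ in $G_t'$. Put $\omega_{s,t}(x):=\pi[c-c']\in V/U_{s,t}$. This is well defined, linear, and natural in $(s,t)$.

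Any two flags in a vector space have a common adapted basis. Take one for the flags $(B_s)$ and $(B_t')$. Each basis vector $x\in B_n\cap B_n'$ has a least $(s,t)$ with $x\in B_s\cap B_t'$. Let $\omega(x)\in V$ be a lift of $\omega_{s,t}(x)$, and send the other basis vectors to $0$. This defines a linear map $\omega:\F_p^Z\to V$ that induces every $\omega_{s,t}$.

For $v\in V=R_{0,0}$, choose chains $c_v$ in $G_0$ and $c_v'$ in $G_0'$, linear in $v$, such that $c_v-c_v'$ is a cycle representing $\iota(v)$. Put $\sigma(v):=\partial c_v$. Then $\omega\sigma=\id$.

Now let $v\in\ell:=\ell_i$ and $(s,t):=(i,n-i)$. Since $\iota(v)$ vanishes in $P_{s,t}$, we have $c_v-c_v'=\sum_\beta a_\beta\,\partial\beta$, a sum over triangles $\beta$ of $G_s\cup G_t'$. Assign each edge of $\beta$ to one of the two graphs that contains it, and write $\partial\beta=c_\beta-c_\beta'$ accordingly. Then $\partial c_\beta$ is zero or a difference of two vertices, and $\omega_{s,t}(\partial c_\beta)=\pi[\partial\beta]=0$. Hence $\partial c_\beta\in\Delta_\ell$.

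The chain $c_v-\sum_\beta a_\beta c_\beta=c_v'-\sum_\beta a_\beta c_\beta'$ is supported on $G_s\cap G_t'$. Each edge $e$ of this graph has $\omega_{s,t}(\partial e)=\pi[e-e]=0$, so $\partial e\in\Delta_\ell$. Taking boundaries gives $\sigma(v)\in\Delta_\ell$. This contradicts Lemma \ref{lem:nolift}. So Lemma \ref{lem:midpoint} applies with $\theta_0=\frac23$, and the proof of Theorem \ref{thm:main} is complete. \qed

\section{Discussion}\label{sec:discussion}

In degrees $k\geq2$ and positive characteristic, the stability theorem for DMSs is optimal once the interleaving distance is weighted and taken over the prime field. A better stable distance must then use more than the $k$-th module. In all other cases the module itself contains a better bound for some pairs of DMSs.

Three questions remain open. First, we have no formula for $\dU{0}$ or $\dU{1}$ beyond (\ref{eq:chain}). We do not know whether they are bounded by constant multiples of $\rho_0$ and $\rho_1$, as happens for Reeb graphs \cite{BBjF}. Second, our example in characteristic zero moves for all time, so we do not know whether $\rho_1$ is optimal on eventually constant DMSs over $\QQ$. Third, we do not know whether one can always take $\gamma_X'=\gamma_X$ and $\gamma_Y'=\gamma_Y$ in Theorem \ref{thm:converse}, once the ultrametric conclusion is dropped.

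\appendix

\section{Descent to the prime field}\label{sec:descent}

The following is the Noether-Deuring theorem for pointwise finite-dimensional modules. We include a proof because the indexing poset is infinite.

\begin{lemma}\label{lem:descent}
Let $M,N$ be pointwise finite-dimensional persistence modules over $\F_0$, indexed by any poset. If $M\otimes\F\cong N\otimes\F$, then $M\cong N$.
\end{lemma}

\begin{proof}
We use two facts. Over any field, a pointwise finite-dimensional persistence module is a direct sum of indecomposables with local endomorphism rings \cite[Theorem 1.1]{BCB}. For any direct sum of modules with local endomorphism rings, Azumaya's theorem \cite[Theorem 12.6]{AF} says that the decomposition is unique up to isomorphism, that every non-zero summand has an indecomposable summand, and that every indecomposable summand is isomorphic to one of the given ones.

Write $M\cong\bigoplus_iE_i^{m_i}$ and $N\cong\bigoplus_iE_i^{n_i}$, with pairwise non-isomorphic indecomposables $E_i$. The multiplicities are finite. Fix $i$, and let $W$ be an indecomposable summand of $E_i\otimes\F$, of multiplicity $r$. Then $0<r<\infty$.

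Over $\F_0$, each $E_j\otimes\F$ is a direct sum of copies of $E_j$. So $W$, regarded over $\F_0$, has a summand isomorphic to $E_i$. It follows that $W$ is not a summand of $E_j\otimes\F$ for $j\neq i$. The multiplicities of $W$ in $M\otimes\F$ and $N\otimes\F$ are therefore $rm_i$ and $rn_i$. Hence $m_i=n_i$.
\end{proof}

\end{document}
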